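\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\kato}{\mathrm{k}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricm}{\mathrm{Ric}_{-}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}

\title{A direct path from Kato to Bakry-\'Emery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carron, Mondello and Tewodrose: under a Dynkin bound on the negative part of the Ricci curvature, a bounded time change turns a complete Riemannian manifold into a finite-dimensional $\RCD$ space. We obtain the time change from an explicit average of the heat flow, so that no Schr\"odinger equation has to be solved. The proof covers the whole range of the theorem, with a smooth conformal factor and slightly better constants.
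\end{abstract}

\maketitle

\section{Introduction}

In \cite{CMT}, Carron, Mondello and Tewodrose showed that manifolds whose Ricci curvature satisfies a Kato type bound are bi-Lipschitz equivalent to $\RCD$ spaces, which makes the structure theory of these spaces available for the study of Gromov--Hausdorff limits. The purpose of this note is to give a simpler proof of their theorem.

Let $(M^n,g)$ be a complete Riemannian manifold, with volume measure $\nu_g$, non-negative Laplacian $\Delta_g$ and heat kernel $H$. Given $T>0$ and a Borel function $V\ge0$, we write
\[
P_tV(x)\df\int_M H(t,x,y)V(y)\di\nu_g(y),\qquad \kato_T(V)\df\sup_{x\in M}\int_0^TP_tV(x)\di t .
\]
We denote by $\Ricm(x)\ge 0$ the negative part of the least eigenvalue of the Ricci tensor at $x$, and we put $\kato_T(M^n,g)\df\kato_T(\Ricm)$. With the convention $1/0=+\infty$, the main result of \cite{CMT} reads as follows.

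\begin{thm}[Carron--Mondello--Tewodrose]\label{thA}
Let $n\ge2$ and $\gamma\in(0,1/(n-2))$. There are constants $K\ge0$, $N>n$ and $C\ge 0$, depending only on $n$ and $\gamma$, with the following property. If $(M^n,g)$ is complete and
\begin{equation}\label{D}\tag{D}
\kato_T(M^n,g)\le\gamma
\end{equation}
for some $T>0$, then $(M,e^{2h}g,e^{2h}\nu_g)$ is an $\RCD(-K/T,N)$ space for some $h\in\cC^2(M)$ with $0\le h\le C$. Under the bound
\begin{equation}\label{D'}\tag{D'}
\kato_T(M^n,g)<\frac1{3(n-2)},
\end{equation}
this conclusion holds with $K=C=4\kato_T(M^n,g)$ and $N=n+4(n-2)^2\kato_T(M^n,g)$.
\end{thm}

Both assertions follow from the next statement, in which one parameter governs the three constants.

\begin{thm}\label{thB}
Let $(M^n,g)$ be complete, with $n\ge2$, and let $T,A>0$ satisfy
\begin{equation}\label{DA}\tag{D$_A$}
\kato_T(M^n,g)<\frac{A}{2+(n-2)A}.
\end{equation}
Then there is $h\in\cC^\infty(M)$ with $0\le h\le A$ such that $(M,e^{2h}g,e^{2h}\nu_g)$ is an $\RCD\left(-A/T,\,n+(n-2)^2A\right)$ space.
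\end{thm}

We keep the strategy of \cite{CMT}, which is to take $h=\lambda^{-1}\log\varphi$, where $\lambda>n-2$ and $\varphi\ge1$ is a bounded function such that
\begin{equation}\label{super}
\Delta_g\varphi\ge\lambda\left(\Ricm-K/T\right)\varphi .
\end{equation}
The difficulty is to find $\varphi$. In \cite{CMT}, it comes from the heat equation of the Schr\"odinger operator $\Delta_g-\lambda\Ricm$. The potential is truncated, a Duhamel equation is solved by a Neumann series, the solution is extended to all times with an exponential bound, and $\varphi$ is a Laplace transform of this solution. The recent extensions of Theorem~\ref{thA} also go through the Schr\"odinger semigroup. Bormann and Tewodrose \cite{BT} construct it on manifolds with boundary by the KLMN theorem, while Braun, Rigoni, Rose and Tewodrose \cite{BRRT} estimate it on tamed spaces by the Feynman--Kac formula and the Miyadera--Voigt theorem.

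Our observation is that this whole construction can be skipped, because \eqref{super} is only an inequality. It is satisfied by an affine function of
\[
\int_0^T\Bigl(1-\frac tT\Bigr)^2P_t\Ricm\di t .
\]
This integral is at most $\kato_T(M^n,g)$ by definition, and its Laplacian is computed by an integration by parts in $t$. Apart from basic properties of the heat kernel and the textbook formulas for a conformal change, we quote two results, both of which are also used in \cite{CMT}: interior elliptic regularity, and the fact that a lower bound on the Bakry-\'Emery tensor implies the $\RCD$ condition.

The idea behind the affine ansatz is folklore in potential theory, and is related to Khas'minskii's lemma \cite{Kh}: if $\Delta_gu=V\ge0$ and $0\le u\le a<1$, then $1-a+u$ is a positive supersolution of $\Delta_g-V$. Weighted time integrals of $P_tV$ are familiar as well, from the resolvent description of the Dynkin class, see \cite[Chapter VI]{Gu}. We have not seen these remarks used to prove Theorem~\ref{thA}. The transformation rule under time change is not new either. It was established in great generality in \cite{St18,HS}, and it is derived from the Bochner formula in \cite{CMT}. We prove it by a shorter tensor computation, in the manner of Catino, Mastrolia and Roncoroni \cite{CMR}; see \cite{SY,ENR} for earlier uses of such conformal changes.

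Section~\ref{TC} collects the quoted facts and proves the transformation rule. In Section~\ref{pf} we construct $h$ and prove the two theorems.

\section{The Bakry-\'Emery tensor under time change}\label{TC}

Manifolds are smooth, connected and without boundary. With our sign convention, the chain rule reads $\Delta_g(\chi\circ v)=\chi'(v)\Delta_gv-\chi''(v)|dv|_g^2$. We use the following standard facts on a complete manifold $(M^n,g)$.

\begin{itemize}
\item[(H)] The heat kernel is positive and symmetric. For $\phi\in\cC_c^\infty(M)$ and $x\in M$, the function $t\mapsto P_t\phi(x)$ extends to a $\cC^1$ function on $[0,+\infty)$, with value $\phi(x)$ at $0$ and derivative $-P_t(\Delta_g\phi)(x)$. See \cite[Chapter 7]{Gr}.
\item[(E)] Let $v\in L^\infty_{\mathrm{loc}}(M)$ solve $\Delta_gv=F$ in the sense of distributions. If $F$ is locally bounded, then $v$ has a $\cC^1$ representative. If $F$ is locally Lipschitz, then $v$ has a $\cC^2$ representative. This follows from Weyl's lemma and \cite[Chapters 6 and 9]{GT}.
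\end{itemize}

Note that $\Ricm$ is locally Lipschitz. Indeed, $\Ric$ is a smooth field of symmetric matrices in a local orthonormal frame, and the least eigenvalue is a Lipschitz function of the matrix.

\subsection{The Bakry-\'Emery tensor}
For $f\in\cC^\infty(M)$ and $N\in(n,+\infty)$, the Bakry-\'Emery tensor of the weighted manifold $(M^n,g,e^{-f}\nu_g)$ is
\[
\Ric_N\df\Ric+\nabla^gdf-\frac{df\otimes df}{N-n}.
\]
When $f=0$ we also allow $N=n$, with $\Ric_n\df\Ric$.

\begin{theorem}[\cite{St06,LV}]\label{smooth}
If $g$ is complete and $\Ric_N\ge\kappa g$ for some $\kappa\in\R$, then $(M,g,e^{-f}\nu_g)$ is an $\RCD(\kappa,N)$ space.
\end{theorem}

Here the $\CD(\kappa,N)$ condition is given by \cite[Theorem 29.9]{Vi}, and the Cheeger energy is quadratic because it is the weighted Dirichlet energy. See also \cite{EKS}.

\subsection{Transformation rule}
The time change of $(M^n,g)$ by $h\in\cC^\infty(M)$ is the weighted manifold $(M,\bar g,\bar\nu)$, where $\bar g\df e^{2h}g$ and $\bar\nu\df e^{2h}\nu_g$. We mark its curvature tensors with a bar.

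\begin{lemm}\label{rule}
Let $A>0$, $N\df n+(n-2)^2A$ and $\lambda\df n-2+1/A$. Then
\[
\overline{\Ric}_N\ge\left(\Delta_gh-\lambda|dh|_g^2-\Ricm\right)g .
\]
\end{lemm}

\begin{proof}
We have $\bar\nu=e^{-f}\nu_{\bar g}$ with $f=(n-2)h$. The formulas for the Ricci tensor and the Levi-Civita connection of a conformal metric \cite[Theorem 1.159]{Be} give
\begin{align*}
\overline{\Ric}&=\Ric-(n-2)\left(\nabla^gdh-dh\otimes dh\right)+\left(\Delta_gh-(n-2)|dh|_g^2\right)g,\\
\nabla^{\bar g}dh&=\nabla^gdh-2\,dh\otimes dh+|dh|_g^2\,g .
\end{align*}
Adding $n-2$ times the second line to the first one, we get
\[
\overline{\Ric}+\nabla^{\bar g}df=\Ric+(\Delta_gh)\,g-(n-2)\,dh\otimes dh .
\]
The term $df\otimes df/(N-n)$ equals $A^{-1}dh\otimes dh$ if $n\ge3$, and it is absent if $n=2$. In both cases $\overline{\Ric}_N\ge\Ric+(\Delta_gh)g-\lambda\,dh\otimes dh$. We conclude with $\Ric\ge-\Ricm\, g$ and $dh\otimes dh\le|dh|_g^2\,g$.
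\end{proof}

\section{Proof of Theorems \ref{thA} and \ref{thB}}\label{pf}

\subsection{Kato condition and time averages of the heat flow}
The next proposition contains all the analysis that we need. It requires no smallness of $\kato_T(V)$.

\begin{prop}\label{average}
Let $V\ge0$ be a locally Lipschitz function on a complete manifold $(M^n,g)$, and let $T,a>0$ satisfy $\kato_T(V)<a$. Then there is $u\in\cC^\infty(M)$ such that
\[
0\le u\le a\qquad\text{and}\qquad\Delta_gu\ge V-\frac{a+u}{T}.
\]
\end{prop}

\begin{proof}
Put $k\df\kato_T(V)$ and, for $j\in\{0,1,2\}$,
\[
S_j\psi\df\int_0^T\Bigl(1-\frac tT\Bigr)^jP_t\psi\di t,\qquad u_j\df S_jV .
\]
By definition of $k$, and since $2s\le1+s^2$ for $s=1-t/T$, we have
\begin{equation}\label{bounds}
0\le u_j\le k\qquad\text{and}\qquad 2u_1\le u_0+u_2\le k+u_2 .
\end{equation}

Let $\phi\in\cC_c^\infty(M)$ and $j\in\{1,2\}$. By (H), an integration by parts in $t$ gives, at every point of $M$,
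\begin{equation}\label{ibp}
S_j(\Delta_g\phi)=\phi-\frac jT\,S_{j-1}\phi .
\end{equation}
For $\psi\in\cC_c^\infty(M)$ and $i\in\{0,1,2\}$, the symmetry of $H$ and Fubini's theorem yield $\int_MV\,S_i\psi\di\nu_g=\int_Mu_i\,\psi\di\nu_g$. Fubini's theorem applies because $\int_Mu_i|\psi|\di\nu_g\le k\|\psi\|_{L^1}$. Integrating \eqref{ibp} against $V$, we thus find that
\begin{equation}\label{lap}
\Delta_gu_1=V-\frac{u_0}T\qquad\text{and}\qquad\Delta_gu_2=V-\frac{2u_1}T
\end{equation}
in the sense of distributions. By (E), after a modification on a null set, the first equation shows that $u_1\in\cC^1(M)$, and then the second one shows that $u_2\in\cC^2(M)$. From \eqref{bounds} and \eqref{lap} we get
\begin{equation}\label{u2}
0\le u_2\le k\qquad\text{and}\qquad\Delta_gu_2\ge V-\frac{k+u_2}{T}
\end{equation}
almost everywhere, hence everywhere by continuity.

It only remains to smooth $u_2$. Set $\eps\df(a-k)/2$ and choose $w\in\cC^\infty(M)$ with
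\[
|w-u_2|+T\,|\Delta_g(w-u_2)|\le\eps .
\]
To obtain $w$, take a partition of unity $(\chi_i)_{i\ge1}$ compactly supported in the charts of a locally finite atlas, mollify each $\cC^2$ function $\chi_iu_2$ in its chart so that the above error is at most $2^{-i}\eps$, and sum over $i$. Then $u\df w+\eps$ satisfies $u_2\le u\le u_2+2\eps$ and $\Delta_gu\ge\Delta_gu_2-\eps/T$. Since $k+2\eps=a$, the result follows from \eqref{u2}.
\end{proof}

\begin{rem}
The function $u_1$ already satisfies $\Delta_gu_1\ge V-k/T$ weakly. We square the weight only to get $\cC^2$ regularity directly from (E).
\end{rem}

\subsection{Proof of Theorem \ref{thB}}

\begin{proof}
Let $N$ and $\lambda$ be as in Lemma~\ref{rule}, and let $a$ be the right-hand side of \eqref{DA}. Then
\[
\lambda A=1+(n-2)A\ge1\qquad\text{and}\qquad1+\lambda A=\frac Aa .
\]
Apply Proposition~\ref{average} to $V=\Ricm$, and use the resulting function $u$ to define
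\[
\varphi\df1+\lambda A\,\frac ua,\qquad h\df\frac1\lambda\log\varphi .
\]
Since $0\le u\le a$, we have $0\le h\le(\varphi-1)/\lambda\le A$ and
\[
1+\frac ua\le\varphi\le\frac Aa .
\]
These two bounds on $\varphi$ give \eqref{super} with $K=A$:
\[
\frac{\Delta_g\varphi}\lambda=\frac Aa\,\Delta_gu\ge\frac Aa\,\Ricm-\frac AT\Bigl(1+\frac ua\Bigr)\ge\Bigl(\Ricm-\frac AT\Bigr)\varphi .
\]
The chain rule applied to $\varphi=e^{\lambda h}$ shows that $\Delta_gh-\lambda|dh|_g^2=\Delta_g\varphi/(\lambda\varphi)$. Hence Lemma~\ref{rule} and the inequality $\bar g\ge g$ imply
\[
\overline{\Ric}_N\ge-\frac AT\,g\ge-\frac AT\,\bar g .
\]
The smooth metric $\bar g$ is complete, again because $\bar g\ge g$. By Theorem~\ref{smooth}, $(M,\bar g,\bar\nu)$ is an $\RCD(-A/T,N)$ space.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

\begin{proof}
Under \eqref{D}, take $A\df3\gamma/(1-(n-2)\gamma)$. Then
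\[
\frac A{2+(n-2)A}=\frac{3\gamma}{2+(n-2)\gamma}>\gamma,
\]
so Theorem~\ref{thB} gives the first assertion with $K=C=A$ and $N=n+(n-2)^2A$. If $n=2$, we replace $N=2$ by $N=3$ in order to have $N>n$; this only weakens the $\RCD$ condition.

Now assume \eqref{D'} and write $k\df\kato_T(M^n,g)$. If $k=0$, then $\Ricm=0$ because $H>0$, and Theorem~\ref{smooth} gives the $\RCD(0,n)$ condition with $h=0$. If $k>0$, take $A\df4k$. Then $2+(n-2)A<4$, so \eqref{DA} holds, and Theorem~\ref{thB} gives $K=C=4k$ and $N=n+4(n-2)^2k$.
\end{proof}

\begin{rem}
For $k>0$, condition \eqref{D'} is exactly \eqref{DA} with $A=3k$. The factor $4$ in Theorem~\ref{thA} can therefore be replaced by $3$ in all three constants. The factor $4$ itself is admissible as long as $k<1/(2(n-2))$. Constants linear in $k$ were obtained in a similar range in \cite{BRRT}, for tamed spaces of finite measure.
\end{rem}

\end{document}
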